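\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\R^{n}}}
\newcommand{\ompd}{\operatorname{{\rm Z}}^*_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{Cap}_p}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Anisotropic Fractional Sobolev Norms\\ and Extension Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludwig identified the limit as $s\to1^-$ of the anisotropic fractional Sobolev $s$-seminorms on $\rn$. We give a necessary and sufficient condition on an arbitrary open set for her formula to hold for all functions in $W^{1,p}$. For $p>1$ and sets with measure density, the formula is shown to hold uniformly over all scales if and only if an isocapacitary inequality holds, and if and only if the set is a Sobolev extension domain. Neither the uniformity nor the condition $p>1$ can be dropped.
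\end{abstract}

\bigskip
Let $\Omega\subset\rn$ be open, let $1\le p<\infty$, and let $\norm{\,\cdot\,}_K$ be a norm on $\rn$ with unit ball $K$. Extending the Euclidean result of Bourgain, Brezis \& Mironescu \cite{BBM}, Ludwig \cite{Ludwig} proved that
\begin{equation}\label{lud}
\lim_{s\to1^-}(1-s)\int_\Omega\int_\Omega\frac{\abs{f(x)-f(y)}^p}{\norm{x-y}_K^{n+sp}}\,dx\,dy=\frac2p\int_\Omega\norm{\nabla f(x)}^p_{\ompd K}\,dx
\end{equation}
if $\Omega=\rn$ and $f\in W^{1,p}(\rn)$ has compact support. Here $\ompd K$ is the polar $L_p$ moment body of $K$, given by
$$\norm{v}^p_{\ompd K}=\frac{n+p}2\int_K\abs{v\cdot x}^p\,dx.$$
(The factor $2/p$, which is forced by the case $n=1$, is missing from the statement in the preprint version of \cite{Ludwig}.)

The role of the kernel in such formulas is well understood. Ponce \cite{Ponce} treated general non-radial kernels, and Gennaioli \& Stefani \cite{GS} found necessary and sufficient conditions on the kernels for $\Omega=\rn$. Less is known about the role of $\Omega$. The formula fails on a slit disc \cite{Brezis}. It holds on $W^{1,p}$-extension domains \cite{BMR,Foghem}, that is, when there is a bounded linear extension operator $W^{1,p}(\Omega)\to W^{1,p}(\rn)$. The known results for arbitrary open sets \cite{LS,DD,Mohanta,LW} modify the seminorm so that pairs of points near the boundary do not interact. Mishra \& Mohanta \cite{MM} recently studied whether the unmodified formula characterizes the extension domains among the sets satisfying the \emph{measure density condition}
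\begin{equation}\label{md}
\abs{\Omega\cap B(x,r)}\ge c_0\,r^n\quad\text{for all }x\in\Omega,\ 0<r\le1,
\end{equation}
where $c_0>0$. Haj\l asz, Koskela \& Tuominen \cite{HKT} showed that every connected extension domain satisfies \eqref{md}.

Our first result describes all open sets on which \eqref{lud} is true. Write $\norm f_{1,p}^p=\int_\Omega(\abs f^p+\abs{\nabla f}^p)$, and for measurable $A,A'\subset\Omega$ set
$$\capa(A,A')=\inf\big\{\norm f_{1,p}^p: f\in W^{1,p}(\Omega),\ f\ge1\text{ a.e.\ on }A,\ f\le0\text{ a.e.\ on }A'\big\}.$$

\begin{theorem}\label{all}
Let $1\le p<\infty$ and let $\Omega\subset\rn$ be any open set. Then \eqref{lud} holds for all $f\in W^{1,p}(\Omega)$ if and only if
\begin{enumerate}
\item[\rm(i)] $\displaystyle\limsup_{s\to1^-}\,(1-s)\int_\Omega\int_\Omega\frac{\abs{f(x)-f(y)}^p}{\norm{x-y}_K^{n+sp}}\,dx\,dy<\infty$ for all $f\in W^{1,p}(\Omega)$, and
\item[\rm(ii)] $\displaystyle\lim_{s\to1^-}(1-s)\int_A\int_{A'}\frac{dx\,dy}{\norm{x-y}_K^{n+sp}}=0$ whenever $\capa(A,A')<\infty$.
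\end{enumerate}
If $p>1$ and $\Omega$ satisfies \eqref{md}, then {\rm(i)} alone is necessary and sufficient.
\end{theorem}

In particular, the validity of \eqref{lud} on $\Omega$ does not depend on $K$. Examples in Section \ref{sall} show that neither hypothesis of the last assertion can be omitted.

We prove Theorem \ref{all} for more general kernels. Call a sequence of non-increasing functions $k_j:(0,\infty)\to[0,\infty)$ \emph{admissible} if, for every $\delta>0$, the following integrals are finite and satisfy
\begin{equation}\label{adm}
\int_0^\delta k_j(t)\,t^{n+p-1}\,dt\to\frac1p,\qquad\int_\delta^\infty k_j(t)\,t^{n-1}\,dt\to0
\end{equation}
as $j\to\infty$. The fractional kernels $k_j(t)=(1-s_j)\,t^{-n-s_jp}$ with $s_j\to1^-$ are admissible. The analogue of \eqref{lud} is
\begin{equation}\label{gen}
\lim_{j\to\infty}\int_\Omega\int_\Omega\abs{f(x)-f(y)}^p\,k_j(\norm{x-y}_K)\,dx\,dy=\frac2p\int_\Omega\norm{\nabla f(x)}^p_{\ompd K}\,dx.
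\end{equation}

The main result concerns the scale-invariant form of \eqref{lud}.

\begin{theorem}\label{ext}
Let $1<p<\infty$ and let the open set $\Omega\subset\rn$ satisfy \eqref{md}. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] For every $f\in W^{1,p}(\Omega)$, uniformly in $\rho\in(0,1]$,
$$\lim_{s\to1^-}\frac{1-s}{\rho^{\,p(1-s)}}\iint\limits_{\substack{x,y\in\Omega\\ \norm{x-y}_K<\rho}}\frac{\abs{f(x)-f(y)}^p}{\norm{x-y}_K^{n+sp}}\,dx\,dy=\frac2p\int_\Omega\norm{\nabla f(x)}^p_{\ompd K}\,dx.$$
\item[\rm(b)] Formula \eqref{gen} holds for every admissible sequence and every $f\in W^{1,p}(\Omega)$.
\item[\rm(c)] For every $f\in W^{1,p}(\Omega)$,
$$\sup_{0<r\le1}\ r^{-n-p}\int_\Omega\int_{\Omega\cap B(x,r)}\abs{f(x)-f(y)}^p\,dy\,dx<\infty.$$
\item[\rm(d)] There is $c_1$ such that, for all measurable $A,A'\subset\Omega$ and $0<r\le1$,
$$\abs{\{(x,y)\in A\times A':\abs{x-y}<r\}}\le c_1\,r^{n+p}\,\capa(A,A').$$
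\item[\rm(e)] $\Omega$ is a $W^{1,p}$-extension domain.
\end{enumerate}
\end{theorem}

Thus, in every dimension and for every $1<p<\infty$, a domain is a $W^{1,p}$-extension domain if and only if it satisfies \eqref{md} and (d). The characterization in \cite{HKT} requires, besides \eqref{md}, that $W^{1,p}(\Omega)$ coincide with the Haj\l asz space. This is a bound with the supremum over the scales inside the integral. In (c) the supremum is outside, and in (d) only pairs of sets are tested. For earlier work on capacities and extension, see \cite{Koskela,Mazya}.

The uniformity in (a) is essential. In fact, we can say exactly which kernels detect the extension property.

\begin{theorem}\label{ker}
Let $n\ge2$, let $1<p<\infty$, and let $(k_j)$ be admissible. If
\begin{equation}\label{scales}
\liminf_{r\to0^+}\ \sup_j\ r^{n+p}\,k_j(r)>0,
\end{equation}
then every open set with \eqref{md} on which \eqref{gen} holds for all $f\in W^{1,p}(\Omega)$ is a $W^{1,p}$-extension domain. If \eqref{scales} fails, then some bounded domain has these two properties and is not a $W^{1,p}$-extension domain.

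In particular, there is a bounded domain with \eqref{md} on which \eqref{lud} holds for all $p>1$, all $K$ and all $f\in W^{1,p}(\Omega)$, and which is not a $W^{1,p}$-extension domain for any $p>1$.
\end{theorem}

The last assertion contradicts \cite[Theorem 1.1]{MM}, which states that for bounded sets \eqref{md} and the Euclidean case of \eqref{lud} imply the extension property. Theorem \ref{ext} gives a corrected form of that statement. The equivalence of boundedness and convergence under \eqref{md}, which is also asserted there, is true by Theorem \ref{all}. We use no result from \cite{MM}.

Finally, Theorem \ref{ext} does not extend to $p=1$.

\begin{theorem}\label{one}
Let $p=1$. There is a domain $\Omega\subset\R^2$ with \eqref{md} on which \eqref{gen} holds for all admissible sequences, all $K$ and all $f\in W^{1,1}(\Omega)$, and which is not a $W^{1,1}$-extension domain.
\end{theorem}

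Condition (i) remains a condition on functions; we do not reduce it to a condition on sets like (d). The proof of Theorem \ref{ext} uses Maz$'$ya's truncation method \cite{Mazya}, Lipschitz truncation \cite{AF}, and a Whitney-type extension as in \cite{HKT,Shvartsman}. In two places it gains a factor $N^{1-p}$ by averaging $N$ approximations of a function, an idea taken from Keith \& Zhong \cite{KZ}.

\section{Preliminaries}

We write $B_r=B(0,r)$ for open Euclidean balls, $d(z)=\dist(z,\Omega)$ and $\Omega_t=\{d<t\}$. Fix $\kappa\in(0,1]$ with $\kappa\abs z\le\norm z_K\le\abs z/\kappa$. The letters $C,c$ denote positive constants that may change from line to line. The Hardy--Littlewood maximal operator $M$ satisfies
\begin{equation}\label{max}
\int_\rn(Mh)^a\le C(n)\,\frac{2^a\,a}{a-1}\int_\rn\abs h^a\qquad(a>1),
\end{equation}
see \cite[Chapter I]{Stein}. On $\Omega\times\Omega$ we use the measures
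$$d\mu_j=k_j(\norm{x-y}_K)\,dx\,dy,\qquad d\lambda_t=t^{-n-p}\,1_{\{\abs{x-y}<t\}}\,dx\,dy,$$
where $(k_j)$ is admissible. For measurable $X\subset\Omega$, set
$$E_j(f,X)=\int_{X\times\Omega}\abs{f(x)-f(y)}^p\,d\mu_j,\qquad E(f,X)=\frac2p\int_X\norm{\nabla f}^p_{\ompd K}.$$
We omit $X$ if $X=\Omega$, and we put $e_t(f)=\int\abs{f(x)-f(y)}^p\,d\lambda_t$. By \eqref{adm}, for $f\in L^p(\Omega)$ the pairs with $\norm{x-y}_K\ge\delta$ contribute $o(1)$ to $E_j(f)$.

The first lemma is essentially known (cf.\ \cite{Ponce,Foghem}).

\begin{lemma}\label{whole}
If $F\in W^{1,p}(\rn)$ and $X\subset\Omega$ is measurable, then $E_j(F,X)\to E(F,X)$.
\end{lemma}

\begin{proof}
As $z\to0$, we have $\norm{F(\cdot+z)-F-z\cdot\nabla F}_{L^p(\rn)}=o(\abs z)$. Since $\Omega$ is open, also $\int_{X\setminus(\Omega-z)}\abs{\nabla F}^p\to0$. Hence
$$\int_{X\cap(\Omega-z)}\abs{F(x+z)-F(x)}^p\,dx=\int_X\abs{z\cdot\nabla F}^p\,dx+o(\abs z^p).$$
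Integrate this against $k_j(\norm z_K)$ over $\delta K$. In polar coordinates,
$$\int_{\delta K}\abs{z\cdot v}^p\,k_j(\norm z_K)\,dz=2\,\norm v^p_{\ompd K}\int_0^\delta k_j(t)\,t^{n+p-1}\,dt.$$
Now let $j\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{cake}
For $f\in L^p(\Omega)$,
$$c\,\liminf_{t\to0}e_t(f)\le\liminf_{j\to\infty}E_j(f)\le\limsup_{j\to\infty}E_j(f)\le C\,\limsup_{t\to0}e_t(f).$$
\end{lemma}

\begin{proof}
Fix $\delta>0$. By monotonicity and \eqref{adm}, the integral of $\min\{k_j(\norm z_K),k_j(\delta)\}$ over $\rn$ tends to $0$. So we may replace $k_j(t)$ by $(k_j(t)-k_j(\delta))_+$. For a.e.\ $t$ this equals $\nu_j((t,\delta])$, where $\nu_j$ is a measure on $(0,\delta]$ with $\int r^{n+p}\,d\nu_j\to(n+p)/p$. Thus, up to $o(1)$, the number $E_j(f)$ lies between $\int(\kappa r)^{n+p}e_{\kappa r}(f)\,d\nu_j(r)$ and $\int(r/\kappa)^{n+p}e_{r/\kappa}(f)\,d\nu_j(r)$. Let $j\to\infty$ and then $\delta\to0$.
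\end{proof}

Suppose that \eqref{md} holds. Fix $\varphi\in C_c^\infty(B_{1/2})$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/4}$. For $0<t\le1$ and $z\in\Omega_{t/8}$, define
$$f_t(z)=\int_\Omega\varphi\Big(\frac{z-y}t\Big)f(y)\,dy\,\Big/\int_\Omega\varphi\Big(\frac{z-y}t\Big)\,dy.$$
The denominator is at least $c_0(t/8)^n$. With $Y=\Omega\cap B(z,t/2)$, we therefore have
\begin{align}
\abs{\nabla f_t(z)}&\le C\,t^{-2n-1}\int_Y\int_Y\abs{f(x)-f(y)}\,dx\,dy,\label{grad}\\
\abs{f_t(z)-a}&\le C\,t^{-n}\int_Y\abs{f(y)-a}\,dy\qquad(a\in\R).\label{val}
\end{align}

\begin{lemma}\label{dense}
Let $p>1$ and assume \eqref{md}. If $f\in W^{1,p}(\Omega)$ and $\liminf_{t\to0}e_t(f)<\infty$, then $f$ is a limit in $W^{1,p}(\Omega)$ of restrictions of functions in $C_c^\infty(\rn)$.
\end{lemma}

\begin{proof}
By \eqref{grad}, \eqref{val}, H\"older's inequality and Fubini's Theorem,
$$\int_{\Omega_{t/8}}\abs{\nabla f_t}^p+t^{-p}\int_\Omega\abs{f-f_t}^p\le C\,e_t(f),\qquad\int_{\Omega_{t/8}}\abs{f_t}^p\le C\int_\Omega\abs f^p.$$
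So $(1-16\,d/t)_+\,f_t$ is an extension of $f_t|_\Omega$ in $W^{1,p}(\rn)$, and $f_t\to f$ weakly in $W^{1,p}(\Omega)$ along a sequence $t\to0$. The claim follows because closed subspaces are weakly closed.
\end{proof}

The next lemma will let us lower the exponent of the gradient.

\begin{lemma}\label{lip}
Let $p>1$. There are $L_0$ and $C$, depending only on $n$ and $p$, with the following property. If $L\ge L_0$ is an integer, $q=p-1/L$ and $F\in W^{1,p}(B_5)$, then there is a Lipschitz function $G$ with
$$\norm{F-G}_{L^p(B_5)}+\norm{\nabla G}_{L^p(\Omega\cap B_5)}\le C\,\norm{\nabla F}_{L^q(\Omega\cap B_5)}+\frac CL\,\norm{\nabla F}_{L^q(B_5)}.$$
\end{lemma}

\begin{proof}
Choose $L_0$ so that $q_0=p-1/L_0>1$ and $W^{1,q_0}(B_5)\subset L^{p_1}(B_5)$ for some $p_1>p$. We may assume that $F$ has mean zero and that $\norm{\nabla F}_{L^q(B_5)}=1$. Extend $F$ to $\rn$ with $W^{1,q}$ norm at most $C$, and set $H=\abs F+M\abs{\nabla F}$. Then $\int H^q\le C$, uniformly in $q\in[q_0,p]$.

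Outside a null set we have the standard estimate $\abs{F(x)-F(y)}\le C\abs{x-y}(H(x)+H(y))$. So there are $C2^i$-Lipschitz functions $G_i$ with $\abs{G_i}\le2^i$ such that $G_i=F$, and hence $\nabla G_i=\nabla F$, a.e.\ on $\{H\le2^i\}$. Put $G=\frac1L\sum_{i=L+1}^{2L}G_i$ and $H_0=\min\{H,4^L\}$. Summing a geometric series gives
$$\abs{\nabla G}\le\abs{\nabla F}\,1_{\{H\le4^L\}}+\frac CL\,H_0,\qquad\abs{F-G}\le\abs F\,1_{\{H>2^L\}}+\frac2L\,H_0.$$
Since $(4^L)^{p-q}=4$ and $\abs{\nabla F}\le H$, we get $\int H_0^p\le C$ and
$$\norm{\nabla F\,1_{\{H\le4^L\}}}_{L^p(\Omega\cap B_5)}\le4\,m^{q/p},\qquad\text{where }m=\norm{\nabla F}_{L^q(\Omega\cap B_5)}.$$
As $L^{1/(pL)}\le2$, we have $m^{q/p}\le2\max\{m,1/L\}$. Finally, H\"older's inequality bounds the $L^p(B_5)$ norm of $F\,1_{\{H>2^L\}}$ by $C\,2^{-L(1/p-1/p_1)}\le C/L$.
\end{proof}

The following two classical results are needed only for Theorem \ref{one}.

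\begin{proposition}[see \cite{Jones,GH,HK}]\label{qc}
Let $\Psi:\R^2\to\R^2$ be quasiconformal. There is an increasing function $\eta$ such that $\abs{x-z}\le a\abs{x-y}$ implies $\abs{\Psi(x)-\Psi(z)}\le\eta(a)\abs{\Psi(x)-\Psi(y)}$. The image of a half-plane, or of the exterior of a disc, is a $W^{1,1}$-extension domain satisfying \eqref{md}. The image $W$ of a square satisfies $\inf_a\int_W\abs{u-a}\le C\diam W\int_W\abs{\nabla u}$ for $u\in W^{1,1}(W)$. For half-planes and squares, the constants depend only on the dilatation of $\Psi$.
\end{proposition}

\begin{proposition}[Meyers \& Ziemer \cite{MZ}]\label{trace}
If $h\ge0$ satisfies $\int_{B(x,\rho)}h\le\rho$ for all discs in $\R^2$, then $\int\abs u\,h\le C\int\abs{\nabla u}$ for all $u\in W^{1,1}(\R^2)$.
\end{proposition}

\section{Proof of Theorem \ref{all}}\label{sall}

We prove the theorem for an admissible sequence. Then (i) reads $\limsup_jE_j(f)<\infty$ and (ii) reads $\mu_j(A\times A')\to0$. The stated version follows by considering all sequences $s_j\to1^-$.

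Let $f\in W^{1,p}(\Omega)$. If $X$ is relatively compact in $\Omega$, apply Lemma \ref{whole} to $\phi f$, where $\phi\in C_c^\infty(\Omega)$ equals $1$ near $\overline X$. This gives $E_j(f,X)\to E(f,X)$. Take an exhaustion of $\Omega$ by compact sets $X_m$ and define
$$D(f)=\lim_{m\to\infty}\limsup_{j\to\infty}E_j(f,\Omega\setminus X_m).$$
Then $\liminf_jE_j(f)\ge E(f)$ and $\limsup_jE_j(f)=E(f)+D(f)$. So \eqref{gen} holds for $f$ if and only if $D(f)=0$. Note that $D^{1/p}$ is a seminorm with values in $[0,\infty]$. By Lemma \ref{whole}, it vanishes on restrictions of functions in $W^{1,p}(\rn)$.

Suppose that $D=0$ on $W^{1,p}(\Omega)$. Then (i) is clear. If $\capa(A,A')<\infty$, truncation gives $f\in W^{1,p}(\Omega)$ with $f=1$ on $A$ and $f=0$ on $A'$. Since $\nabla f=0$ a.e.\ on $A$,
$$\mu_j(A\times A')\le E_j(f,A\cap X_m)+E_j(f,\Omega\setminus X_m)=o(1)+E_j(f,\Omega\setminus X_m),$$
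and (ii) follows.

Now assume (i). The sets $\{f:E_j(f)\le m\text{ for all }j\ge m\}$ cover $W^{1,p}(\Omega)$ and are closed by Fatou's Lemma. By Baire's Theorem one of them contains a ball, and therefore
\begin{equation}\label{baire}
D(f)\le C\,\norm f_{1,p}^p.
\end{equation}
In particular, $\{D=0\}$ is a closed subspace. If $p>1$ and \eqref{md} holds, Lemmas \ref{cake} and \ref{dense} show that it is all of $W^{1,p}(\Omega)$. This proves the last assertion.

It remains to show that (i) and (ii) imply $D(f)=0$. By \eqref{baire}, we may assume that $f$ is bounded and non-negative. Let $\delta>0$. The pairs with $f(x)-f(y)>2\delta$ are covered by finitely many products $\{f\ge(i+1)\delta\}\times\{f\le i\delta\}$ with $i\ge0$. The function $(f-i\delta)_+/\delta$ shows that each of these has finite capacity. By (ii) and symmetry, the pairs with $\abs{f(x)-f(y)}>2\delta$ do not contribute to $D(f)$. For all other pairs,
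$$\abs{f(x)-f(y)}\le2\abs{g_1(x)-g_1(y)}+2\abs{g_2(x)-g_2(y)},$$
where $g_1=\delta\sin(f/\delta)$ and $g_2=\delta(1-\cos(f/\delta))$. Let $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$. As $D(\phi g_i)=0$, we obtain from \eqref{baire} that
$$D(f)\le C\,D(g_1)+C\,D(g_2)\le C\sum_{i=1}^2\norm{(1-\phi)g_i}_{1,p}^p.$$
Since $\abs{g_i}\le\min\{f,2\delta\}$ and $\abs{\nabla g_i}\le\abs{\nabla f}$, letting $\delta\to0$ gives $D(f)\le C\int_\Omega(1-\phi)^p\abs{\nabla f}^p$. Letting $\phi$ increase to $1$, we get $D(f)=0$. \qed

\medskip
We add two examples in which (i) holds and (ii) fails. For $p=1$, the slit disc is one, and it satisfies \eqref{md}. Indeed, its $W^{1,1}$ functions have bounded variation in the disc, while (ii) fails for two small half-discs on opposite sides of the slit.

For $p>2$, let $\Omega=\{x\in\R^2:0<\abs{x_1}<1,\ \abs{x_2}<\abs{x_1}^{p/2}\}$, with halves $A$ and $A'$. Then $\capa(A,A')<\infty$ and $\lambda_r(A\times A')\ge c$ for small $r$. So (ii) fails by Lemma \ref{cake}, applied to $1_A$. Two points in the same half are joined in $\Omega$ by a horizontal and a vertical segment, so such pairs contribute at most $C\norm f_{1,p}^p$ to $e_r(f)$. The other pairs contribute at most
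$$C\,r^{-1-p/2}\int_{\Omega\cap\{\abs{x_1}<r\}}\abs f^p\le C\int_{-1}^1\sup_{0<\abs t<1}\abs{f(t,a\abs t^{p/2})}^p\,da\le C\norm f^p_{1,p},$$
by H\"older's inequality along each curve, because $t^{-p/(2p-2)}$ is integrable at $0$. So (i) holds by Lemma \ref{cake}.

\section{Proof of Theorem \ref{ext}}

Lemma \ref{whole} shows that (e) implies (b). For all $s_j\to1^-$ and $\rho_j\in(0,1]$, the kernels
$$(1-s_j)\,\rho_j^{-p(1-s_j)}\,t^{-n-s_jp}\,1_{\{t<\rho_j\}}$$
are admissible, so (b) implies (a). If (a) holds, then for some $s<1$ the expression in (a) is bounded in $\rho$. Its kernel is at least $(1-s)\rho^{-n-p}$ on the interior of $\rho K$, and (c) follows. If (c) holds, the uniform boundedness principle gives $e_r(f)\le c_1\norm f^p_{1,p}$ for $0<r\le1$, which contains (d).

It remains to deduce (e) from (d). So assume \eqref{md} and
\begin{equation}\label{iso}
\lambda_t(A\times A')\le c_1\capa(A,A')\qquad(0<t\le1).
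\end{equation}
In this section, $C$ depends only on $n,p,c_0,c_1$. Both conditions persist, with the same constants, if $\Omega$ is translated or is dilated by a factor greater than $1$.

\begin{lemma}\label{key}
Let $u,h\in W^{1,p}(\Omega)$, let $\delta>0$, and let $J=\{(x,y):\abs{u(x)-u(y)}>\delta\}$. For $0<t\le1$,
$$\int_J\abs{h(x)}^p\,d\lambda_t\le C\,\norm h_{1,p}^p+C\,\delta^{-p}\int_\Omega\abs h^p\abs{\nabla u}^p.$$
\end{lemma}

\begin{proof}
Let $\phi\in W^{1,p}(\Omega)$ with $0\le\phi\le1$. For $\xi\in[0,2\pi/\delta]$ and $\theta\in[0,2\pi]$, the function $2\phi\cos(\xi u+\theta)$ is a competitor for the capacity of
$$A=\{\phi=1,\ \cos(\xi u+\theta)\ge\tfrac12\},\qquad A'=\{\cos(\xi u+\theta)\le0\}.$$
Let $(x,y)\in J$ and $\phi(x)=1$. For at least a twelfth of all $\xi$, the number $\xi(u(y)-u(x))$ is within $\pi/6$ of $\pi$ modulo $2\pi$. For each such $\xi$, a third of all $\theta$ give $(x,y)\in A\times A'$. Averaging \eqref{iso} over $\xi$ and $\theta$, we obtain
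$$\lambda_t(J\cap\{\phi(x)=1\})\le C\,\norm\phi^p_{1,p}+C\,\delta^{-p}\int_\Omega\phi^p\abs{\nabla u}^p.$$
Apply this to $\phi_i=\min\{1,(2^{-i}\abs h-1)_+\}$, multiply by $2^{ip}$, and sum over $i\in\mathbb Z$. The result follows since $\sum2^{ip}\phi_i^p$ and $\sum2^{ip}1_{\{\phi_i=1\}}$ are comparable to $\abs h^p$, and $\sum2^{ip}\abs{\nabla\phi_i}^p\le\abs{\nabla h}^p$.
\end{proof}

The central step is that, for functions with small gradient, the energy becomes small at a definite scale.

\begin{lemma}\label{decay}
For every $\eps>0$ there are $\tau\in(0,1/10)$ and $C_\eps$, depending only on $\eps,n,p,c_0,c_1$, such that for all $f\in W^{1,p}(\Omega)$,
$$I(f):=\int_{B_1\times\Omega}\abs{f(x)-f(y)}^p\,d\lambda_\tau\le\eps\int_{\Omega\cap B_5}\abs f^p+C_\eps\int_{\Omega\cap B_5}\abs{\nabla f}^p.$$
\end{lemma}

\begin{proof}
For an integer $N\ge2$, set $t_0=1/N$ and $t_i=t_{i-1}^{n+2}$ for $1\le i\le N$, and put
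$$\tau=t_N/8,\qquad\delta=\tau/N,\qquad\sigma=\delta\tau^n/N.$$
By homogeneity, it suffices to show that $I(f)\le CN^{1-p}$ whenever $\norm f_{L^p(\Omega\cap B_5)}\le1$ and $\norm{\nabla f}_{L^p(\Omega\cap B_5)}\le\sigma$.

Let $u=\operatorname{arsinh}f$ and let $J$ be as in Lemma \ref{key}. Then $(1+\abs f)\abs{\nabla u}\le2\abs{\nabla f}$. Outside $J$ we have $\abs{f(x)-f(y)}\le3\delta(1+\abs{f(x)})$. Hence, for $\tau\le t\le1$,
\begin{equation}\label{off}
\int_{(B_4\times B_4)\setminus J}\abs{f(x)-f(y)}^p\,d\lambda_t\le C(\delta/t)^p\le CN^{-p}.
\end{equation}
Apply Lemma \ref{key} with $h=\zeta(1+\abs f)$, where $\zeta\in C_c^\infty(B_5)$ equals $1$ on $B_4$. Since $\sigma\le\delta$ and $J$ is symmetric,
\begin{equation}\label{on}
\int_{(B_4\times B_4)\cap J}(1+\abs{f(x)}+\abs{f(y)})^p\,d\lambda_t\le C.
\end{equation}

Let $U=B_3\cap\Omega_\tau$. On $U$ we have $\abs{\nabla f_{t_i}}\le a_i+b_i$, where $a_i$ and $b_i$ are the parts of the right side of \eqref{grad} coming from $J$ and from its complement. By \eqref{off}, \eqref{on}, H\"older's inequality and Fubini's Theorem,
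$$\norm{b_i}_{L^p(U)}\le C/N,\qquad\norm{a_i}_{L^p(U)}\le C,\qquad\norm{a_i}_{L^1(U)}\le C\,t_i^{\,p-1}.$$
Also $a_i\le m_i$, where $m_i=C\,t_i^{-n-1}$ for $0\le i\le N$. Let $a_i'=a_i\,1_{\{a_i>2m_{i-1}\}}$. Then
$$\int_U(a_i-a_i')^p\le C\,(m_{i-1}t_i)^{p-1}\le C\,t_{i-1}^{\,p-1}\le CN^{1-p}.$$
At any point, each non-zero value $a_i'$ is at least twice all preceding ones. Thus $\sum a_i'\le2\max a_i'$, and $\int_U(\sum a_i')^p\le2^p\sum\int_Ua_i^p\le CN$. Consequently, $g=\frac1N\sum_{i=1}^Nf_{t_i}$ satisfies
\begin{equation}\label{gsmall}
\int_U\abs{\nabla g}^p\le CN^{1-p}.
\end{equation}
Moreover, \eqref{val}, \eqref{off} and \eqref{on} give $\norm{f-g}_{L^p(\Omega\cap B_3)}\le Ct_1\le C/N$, and $\abs g\le C\tau^{-n}$ on $U$.

Now let $h=\zeta(f-g)$, where this time $\zeta\in C_c^\infty(B_3)$ equals $1$ on $B_2$. Then $\norm h^p_{1,p}\le CN^{1-p}$ and $\abs h\le C\tau^{-n}(1+\abs f)$. By Lemma \ref{key},
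$$\int_J\abs{h(x)-h(y)}^p\,d\lambda_\tau\le CN^{1-p}+C(\tau^{-n}\sigma/\delta)^p\le CN^{1-p}.$$
If $x\in\Omega\cap B_1$ and $\abs{x-y}<\tau$, the segment from $x$ to $y$ lies in $U\cap B_2$. So \eqref{gsmall} gives $I(g)\le CN^{1-p}$. Since $f=g+h$ on $\Omega\cap B_2$, the pairs in $J$ contribute at most $CN^{1-p}$ to $I(f)$. The other pairs are covered by \eqref{off}.
\end{proof}

For $x\in\Omega$, define
$$\omega(x,r)=r^{-n-p}\inf_{a\in\R}\int_{\Omega\cap B(x,r)}\abs{f-a}^p.$$

\begin{lemma}\label{local}
For every $\eps>0$ there are $\tau\in(0,1/10)$ and $C_\eps$ such that, for $f\in W^{1,p}(\Omega)$, $x\in\Omega$ and $0<r\le1/2$,
\begin{align}
r^{-n}\int_{\Omega\cap B(x,r)}\omega(z,\tau r)\,dz&\le\eps\,\omega(x,10r)+C_\eps\,\gamma(x,10r),\label{A}\\
\omega(x,r)&\le\eps\,\omega(x,10r)+C_\eps\,\gamma(x,10r)\quad\text{if }B(x,r)\subset\Omega_{\tau r/4},\label{B}
\end{align}
where $\gamma(x,r)=r^{-n}\int_{\Omega\cap B(x,r)}\abs{\nabla f}^p$. If $f=F|_\Omega$ with $F\in W^{1,p}(\rn)$, and $L,q$ are as in Lemma \ref{lip}, then both inequalities also hold with
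\begin{equation}\label{gam}
\gamma(x,r)=\Big(r^{-n}\int_{B(x,r)}\Gamma^q\Big)^{p/q},\qquad\Gamma=\Big(1_\Omega+\frac1L\Big)\abs{\nabla F}.
\end{equation}
The constants $\tau$ and $C_\eps$ do not depend on $L$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $x=0$ and $r=1/2$. Take $\tau$ from Lemma \ref{decay}. By \eqref{md}, $\omega(z,\tau/2)$ is at most $C\tau^{-2n-p}$ times the integral of $\abs{f(x')-f(y')}^p$ over $(\Omega\cap B(z,\tau/2))^2$. So the left side of \eqref{A} is at most $C\,I(f)$. In the case of \eqref{B}, the function $f_\tau$ is defined on all of $B_{1/2}$. The Poincar\'e inequality on this ball, \eqref{grad} and \eqref{val} give
$$\omega(0,\tfrac12)\le C\int_{\Omega\cap B_{1/2}}\abs{f-f_\tau}^p+C\int_{B_{1/2}}\abs{\nabla f_\tau}^p\le C\,I(f).$$
Lemma \ref{decay} involves only values on $\Omega\cap B_5$, so it applies to $f-a$. This gives the first claim, with $C\eps$ in place of $\eps$.

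For the second claim, take $G$ from Lemma \ref{lip} and apply Lemma \ref{decay} to $G-a$. Since $I(F-G)\le C\tau^{-p}\norm{F-G}^p_{L^p(B_5)}$, we get
$$I(f)\le C\eps\,\omega(0,5)+C_\eps\big(\norm{F-G}^p_{L^p(B_5)}+\norm{\nabla G}^p_{L^p(\Omega\cap B_5)}\big).$$
The last bracket is at most $C\norm\Gamma^p_{L^q(B_5)}$.
\end{proof}

We now fix $\eps=\frac12(10^{n+1}+c_0^{-1})^{-1}$ and the corresponding $\tau$, and prove (e) in three steps.

\medskip\noindent\emph{Step 1. Smooth functions are dense.}
For $f\in W^{1,p}(\Omega)$, let $\Phi(r)=\int_\Omega\omega(x,r)\,dx$. Then $\Phi(r)\le Cr^{-p}\int_\Omega\abs f^p$. Integrating \eqref{A} over $x\in\Omega$ and using \eqref{md}, we obtain
$$\Phi(\tau r)\le\tfrac12\,\Phi(10r)+C\int_\Omega\abs{\nabla f}^p\qquad(0<r\le1/2).$$
So $\Phi$ is bounded along the sequence $(\tau/10)^m$. By \eqref{md} and Fubini's Theorem, $e_{r/2}(f)\le C\,\Phi(r)$. Lemma \ref{dense} now shows that the restrictions of functions in $C_c^\infty(\rn)$ are dense in $W^{1,p}(\Omega)$. It is therefore enough to construct a bounded linear extension operator on these restrictions. From now on, $f$ is one of them.

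\medskip\noindent\emph{Step 2. The extension.}
By \eqref{md}, the set $\partial\Omega$ has no density points, so $\abs{\partial\Omega}=0$. On $\{d>0\}$, let $\chi_i=(1-\abs{\log_2(2^{i+5}d)})_+$. This function vanishes unless $16d<2^{-i}<64d$, it satisfies $\abs{\nabla\chi_i}\le C/d$, and $\sum_{i\ge1}\chi_i=1$ where $d\le1/64$. Define
$$F=f\ \text{ on }\overline\Omega,\qquad F=\sum_{i\ge1}\chi_i\,f_{2^{-i}}\ \text{ on }\{d>0\}.$$
Then $F$ depends linearly on $f$, is continuous and has compact support. We have $\abs F\le CM(f1_\Omega)$ on $\{d>0\}$ and $\abs{\nabla F}\le CM(f1_\Omega)$ a.e.\ on $\{d\ge1/64\}$. For a.e.\ $y$ with $0<d(y)<1/64$, it follows from \eqref{grad} and \eqref{val} that
\begin{equation}\label{whit}
\abs{\nabla F(y)}^p\le C\,\omega(x,r)\quad\text{if }x\in\Omega\cap B(y,2d(y)),\ 40\,d(y)\le r\le50\,d(y).
\end{equation}
In particular, $F$ is Lipschitz. For $x\in\Omega$, set
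$$\beta(x,r)=r^{-n-1}\int_{B(x,2r)}d(y)\,dy\le C.$$
By \eqref{md}, the points $x$ in \eqref{whit} fill a set of measure at least $c\,d(y)^n$. Averaging \eqref{whit} over $x$ and $r$, and then integrating in $y$, we arrive at
\begin{equation}\label{Fbound}
\norm F^p_{W^{1,p}(\rn)}\le C\,\norm f^p_{1,p}+C\int_0^1\!\!\int_\Omega\beta\,\omega\,dx\,\frac{dr}r.
\end{equation}

The weight $\beta$ has the following Carleson property. If $0\le\psi(x,r)\le\psi^*(y)$ whenever $\abs{x-y}<2r\le2$, then
\begin{equation}\label{carl}
\int_0^1\!\!\int_\Omega\beta\,\psi\,dx\,\frac{dr}r\le C\int_{\{d>0\}}\psi^*(y)\,d(y)\int_{d(y)/2}^\infty\frac{dr}{r^2}\,dy\le C\int_\rn\psi^*.
\end{equation}

\medskip\noindent\emph{Step 3. Absorption.}
Let $\beta_0=\abs{B_1}(\tau/8)^{n+1}$. As $d$ is $1$-Lipschitz, $\beta(x,r)<\beta_0$ implies $B(x,r)\subset\Omega_{\tau r/4}$. Put $\Lambda=(10/\tau)^{n+1}/\beta_0$ and $w=\min\{1,\Lambda\beta\}$, so that $w$ is comparable to $\beta$. Let $\gamma$ be given by \eqref{gam} for the function $F$ of Step 2, and set
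$$S=\int_0^1\!\!\int_\Omega w\,\omega\,dx\,\frac{dr}r,\qquad S'=\int_0^1\!\!\int_\Omega w\,\gamma\,dx\,\frac{dr}r.$$
For $r\le1$, the function $\omega$ is bounded and has bounded support, so $S<\infty$ by \eqref{carl}. We split $S$ into three parts.

The part where $r>\tau/10$ is at most $C\int_\Omega\abs f^p$.

Where $r\le\tau/10$ and $\beta(x,r)<\beta_0$, we use \eqref{B} and $w(x,r)\le10^{n+1}w(x,10r)$. This part is at most $10^{n+1}(\eps S+C_\eps S')$.

The remaining points have the form $(z,\tau r)$ with $r\le1/10$ and $\beta(z,\tau r)\ge\beta_0$. For every $x\in\Omega\cap B(z,r)$ we then have $\beta(x,10r)\ge(\tau/10)^{n+1}\beta_0$, that is, $w(x,10r)=1$. Hence
$$w(z,\tau r)\le1\le c_0^{-1}r^{-n}\int_{\Omega\cap B(z,r)}w(x,10r)\,dx.$$
By Fubini's Theorem and \eqref{A}, the third part is at most $c_0^{-1}(\eps S+C_\eps S')$.

By the choice of $\eps$, it follows that $S\le C\int_\Omega\abs f^p+CS'$. To estimate $S'$, use \eqref{carl} with $\psi^*=C\,M(\Gamma^q)^{p/q}$, and then \eqref{max} with $a=p/q$, for which $a/(a-1)=pL$. This gives
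$$S'\le CL\int_\rn\Gamma^p\le CL\int_\Omega\abs{\nabla f}^p+CL^{1-p}\int_\rn\abs{\nabla F}^p.$$
Combining these estimates with \eqref{Fbound}, we obtain
$$\norm F^p_{W^{1,p}(\rn)}\le CL\,\norm f^p_{1,p}+CL^{1-p}\,\norm F^p_{W^{1,p}(\rn)},$$
where $C$ does not depend on $L$. Since $p>1$, the last term is absorbed for large $L$. Thus $f\mapsto F$ is bounded, and (e) holds. \qed

\section{Proof of Theorem \ref{ker}}

Assume \eqref{scales} and \eqref{gen}. Given $f$, there is $j_0$ with $\sup_{j\ge j_0}E_j(f)<\infty$. For fixed $j$,
$$r^{n+p}k_j(r)\le(n+p)\int_0^rk_j(t)\,t^{n+p-1}\,dt\to0\qquad(r\to0).$$
So for every small $r$ there is $j\ge j_0$ with $k_j\ge c\,r^{-n-p}$ on $(0,r]$, and then $e_{\kappa r}(f)\le CE_j(f)$. Hence (c) holds, and Theorem \ref{ext} applies.

For the counterexample we remove thin plates from the cube $Q=(0,1)^n$. For $m\ge3$, let $z_m=2^{-m}(1,\dots,1)$ and $0<\ell_m\le2^{-m-5}$, and set
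$$Q_m(a)=z_m+\ell_m(-a,a)^n,\qquad T_m=z_m+\ell_m\big([-1,1]^{n-1}\times[-\tfrac1m,\tfrac1m]\big).$$
The cubes $Q_m(4)$ are disjoint subsets of $Q$, and $\Omega=Q\setminus\bigcup T_m$ is a bounded domain.

To check \eqref{md}, let $x\in\Omega$, $r\le1$ and $B'=B(x,r/(20\sqrt n))$. If $B'$ meets a plate $T_m$ with $\ell_m\ge r/(10\sqrt n)$, then $B'\subset Q_m(4)$, and half of $B'$ misses the convex set $T_m$. Otherwise, every plate meeting $B'$ satisfies $Q_m(4)\subset B(x,r)$. Since $\abs{T_m}\le\abs{Q_m(4)\setminus T_m}$, this gives $\abs{Q\cap B'}\le2\abs{\Omega\cap B(x,r)}$. In both cases \eqref{md} follows.

Next, let $A$ and $A'$ be the parts of $\Omega\cap Q_m(1/2)$ above and below $T_m$. A cut-off function supported in $Q_m(1)$, set to zero below $T_m$, shows that $\capa(A,A')\le C\ell_m^{n-p}$. For $m\ge10$ and $r=10\,\ell_m/m$,
$$\lambda_r(A\times A')\ge c\,\ell_m^{n-1}r^{1-p}\ge c\,m^{p-1}\ell_m^{n-p}.$$
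So (d) fails, and $\Omega$ is not a $W^{1,p}$-extension domain for any $p>1$.

For $f\in W^{1,p}(\Omega)$, let $\Delta_v(f)=\int_{\Omega\cap(\Omega-v)}\abs{f(x+v)-f(x)}^p\,dx$. We claim that
\begin{equation}\label{plates}
\Delta_v(f)\le C\,\abs v^p\Big(1+\sum_mm^p\,1_{\{\ell_m/m\le\abs v\le\ell_m\}}\Big)\int_\Omega\abs{\nabla f}^p.
\end{equation}
The complement of $T_m$ is the union of $2n$ open half-spaces. They cut $2n$ boxes from $Q_m(4)$, and any two non-opposite boxes overlap in a set of volume at least $c\ell_m^n$. As $n\ge2$, the Poincar\'e inequality holds on $Q_m(4)\setminus T_m$ with constant $C\ell_m$.

Let $\bar f_m$ be the mean of $f$ on this set. Let $\zeta_m\in C_c^\infty(Q_m(3))$ equal $1$ on $Q_m(2)$, with $0\le\zeta_m\le1$ and $\abs{\nabla\zeta_m}\le C/\ell_m$. Then $h_m=\zeta_m(f-\bar f_m)$ satisfies
$$\int_\Omega\big(\ell_m^{-p}\abs{h_m}^p+\abs{\nabla h_m}^p\big)\le C\alpha_m,\qquad\alpha_m=\int_{\Omega\cap Q_m(4)}\abs{\nabla f}^p.$$
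The function $g=f-\sum h_m$ is constant near each plate. So it extends to the convex set $Q$, and $\Delta_v(g)\le C\abs v^p\int_\Omega\abs{\nabla f}^p$. For all $v$ we have $\Delta_v(h_m)\le C\ell_m^p\alpha_m$.

If $\abs v<\ell_m/m$ and $x,x+v\notin T_m$, then $x$ and $x+v$ do not lie in opposite half-spaces. Hence, for some basis vector $\mathbf e_l$, the polygon through $x$, $x+v_l\mathbf e_l$, $x+v$ avoids $T_m$. Integrating along these polygons gives $\Delta_v(h_m)\le C\abs v^p\alpha_m$ for such $v$. The $h_m$ have disjoint supports, so $\Delta_v(\sum h_m)\le2^{p-1}\sum\Delta_v(h_m)$, and \eqref{plates} follows.

Put $\rho_m=\kappa\ell_m/m$. Integrating \eqref{plates} against $k_j(\norm v_K)$ over $\{\abs v<\sqrt n\}$ and using monotonicity, we obtain
$$E_j(f)\le C\Big(1+\sum_mm^{n+2p}\,\rho_m^{n+p}\,k_j(\rho_m)\Big)\int_\Omega\abs{\nabla f}^p.$$
If \eqref{scales} fails, we can choose $\ell_m$ so that $\sup_j\rho_m^{n+p}k_j(\rho_m)\le2^{-m}$. Then (i) holds, and \eqref{gen} follows from the general form of Theorem \ref{all}.

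For the fractional kernels, $(1-s)\rho^{\,p(1-s)}\le1/\log(1/\rho)$ for all $s,\rho\in(0,1)$. So the choice $\ell_m=\exp(-2^m)$ works for all $p$ and $K$ at once. \qed

\section{Proof of Theorem \ref{one}}

Let $\alpha=\log3/\log4$. The standard parametrization of the von Koch curve extends to a quasiconformal map $\Psi$ of $\R^2$ (see \cite{Tukia}). Thus $\abs{\Psi(a)-\Psi(b)}$ is comparable to $\abs{a-b}^\alpha$ for $a,b$ in the segment $[0,1]$ of the first axis. Let $P\subset[0,1]$ be the symmetric two-piece Cantor set with ratio $2^{-1/\alpha}$. Then $\Psi(P)$ is Ahlfors regular of dimension $1$. Hence its $r$-neighborhood $P_r$ satisfies
\begin{equation}\label{growth}
\abs{P_r\cap B(x,\rho)}\le C\,r\rho\quad\text{for all }x\in\R^2\text{ and }r,\rho>0.
\end{equation}
Let $h_m(t)=\dist(t,P)+\frac1m\min\{t,1-t\}$ on $[0,1]$ and $h_m=0$ elsewhere. Set
$$T_m=\{x:0\le x_1\le1,\ \abs{x_2}\le h_m(x_1)\},\qquad O_m=\Psi(\R^2\setminus T_m).$$
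The set $T_m$ is the image of a closed disc under a bi-Lipschitz map of the plane. So $O_m$ is a $W^{1,1}$-extension domain, with a constant depending on $m$. In what follows, $C$ and $c$ do not depend on $m$.

The complement of $T_m$ is the union of the four sets $\{\pm x_2>h_m(x_1)\}$, $\{x_1<0\}$ and $\{x_1>1\}$. These are uniformly bi-Lipschitz images of half-planes. By Proposition \ref{qc}, their images under $\Psi$ satisfy \eqref{md} and the extension property with uniform constants.

Suppose that none of the four sets contains both of the points $x,y\notin T_m$. Then $x_2y_2\le0$, and either one of $x_1,y_1$ lies in $[0,1]$ or they lie on opposite sides of this interval. In each case $\dist(x,P)\le3\abs{x-y}$, and so $\dist(\Psi(x),\Psi(P))\le C\abs{\Psi(x)-\Psi(y)}$. Applying the four extension operators, and then Proposition \ref{trace} with \eqref{growth}, we obtain on $O_m$ that
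\begin{equation}\label{unif}
e_r(f)\le C\,\norm f_{1,1}+\frac Cr\int_{O_m\cap P_{Cr}}\abs f\le C\,\norm f_{1,1}.
\end{equation}

Choose $R\ge1$ with $\Psi([0,1]\times[-2,2])\subset B_R$, and let
$$\Omega=\R^2\setminus\bigcup_{m\ge1}\big(\Psi(T_m)+(10Rm,0)\big).$$
This domain satisfies \eqref{md}, and a partition of unity transfers \eqref{unif} to $\Omega$. So (i) holds for every admissible sequence by Lemma \ref{cake}, and hence so does \eqref{baire}. Functions with bounded support are dense in $W^{1,1}(\Omega)$, and each of them extends to $\R^2$. Therefore $D=0$, which is \eqref{gen}.

Suppose now that $\Omega$ is a $W^{1,1}$-extension domain. Let $I_0\subset(0,1)$ be one of the closed intervals in the construction of $P$. Let $\zeta$ be a smooth function supported in $\Psi((0,1)\times(-2,2))$ that equals $1$ on $\Psi(I_0\times[-1,1])$. The functions $\zeta\,1_{\Psi(\{x_2>0\})}$ have uniformly bounded norms in $W^{1,1}(O_m)$. After translating them to $\Omega$ and back, we get extensions $F_m$, agreeing with them on $O_m\cap B_R$, such that $\int_{\R^2}\abs{\nabla F_m}\le C$.

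For each gap $I\subset I_0$ of $P$, let $W_I=\Psi(I\times(-\abs I,\abs I))$. These sets are disjoint, and $\diam W_I\le C\abs I^\alpha$. If $m\ge4/\abs I$, then $h_m\le\frac34\abs I$ on $I$. By Proposition \ref{qc}, the set $W_I$ then contains two discs of radius $c\abs I^\alpha$ on which $F_m=1$ and $F_m=0$, respectively. The Poincar\'e inequality on $W_I$ gives $\int_{W_I}\abs{\nabla F_m}\ge c\abs I^\alpha$. Letting $m\to\infty$, we find that $\sum_I\abs I^\alpha<\infty$. But every generation of gaps contributes the same positive amount to this sum, a contradiction. \qed

\end{document}
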